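\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the classification of $6$-dimensional complex projective towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuroki and Suh classified the $6$-dimensional complex projective towers up to diffeomorphism and showed that their cohomology rings distinguish them. We give a short proof, which recovers the discriminant $c_1^2-4c_2$ from the cohomology ring and does not use the classification theory of $6$-manifolds. We also remove one repetition from their list, and reprove their non-rigidity theorem in dimension $8$ under a weaker hypothesis.
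\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect1}

A closed manifold $C_m$ is a {\it $\C P$-tower} of {\it height} $m$ if there is a sequence
\[
C_m\longrightarrow C_{m-1}\longrightarrow\cdots\longrightarrow C_1\longrightarrow C_0=\{\text{a point}\}
\]
in which each map is the projectivization of a complex vector bundle of rank at least $2$. When all the bundles are sums of line bundles, one obtains the generalized Bott manifolds of \cite{CMS}. A class of manifolds is {\it cohomologically rigid} if any two members with isomorphic integral cohomology rings are diffeomorphic.

Choi, Masuda and Suh \cite{CMS} proved rigidity for $2$-stage generalized Bott manifolds and $3$-stage Bott manifolds. Choi and Park \cite{CP} proved it for projectivized sums of two line bundles over $4$-dimensional quasitoric manifolds. Kuroki and Suh \cite{KS} (published in two parts \cite{KS6,KS8}) classified all $\C P$-towers of dimension $6$. Their proof writes a ring isomorphism as an integer matrix and solves the resulting equations in a long case analysis. More recently, Hao, Su and Yang \cite{HSY} gave an oriented diffeomorphism classification of algebraic $\C P^1$-bundles over simply connected surfaces, in a study of Mori fibre spaces. Like the treatment of $3$-stage Bott manifolds in \cite{CMS}, it rests on the Wall--Jupp classification of $6$-manifolds \cite{Wa,Ju}. Here we prove the theorem of Kuroki and Suh without the matrix equations and without the Wall--Jupp theorem.

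We use the names of \cite{KS} for the bundles. Let $\epsilon$ be the trivial line bundle, let $\gamma$ be the tautological line bundle over $\C P^n$, and put $x=c_1(\gamma)$. The Hirzebruch surfaces $H_0=\C P^1\times\C P^1$ and $H_1=\C P^2\#\overline{\C P^2}$ are the bundles $H_k=P(\gamma^k\oplus\epsilon)\to\C P^1$, and
\[
H^*(H_k)=\Z[x,y]/\langle x^2,\ y^2+kxy\rangle .
\]
Let $\eta_{(s,\alpha)}$ be the rank $2$ bundle over $\C P^2$ with total Chern class $1+sx+\alpha x^2$. Let $\zeta_{(s,r,\alpha)}$ and $\xi_{(s,r,\alpha)}$ be the rank $2$ bundles over $H_0$ and $H_1$, respectively, with total Chern class $1+sx+ry+\alpha xy$. These exist and are unique by Lemma~\ref{bundles}.

\begin{theorem}\label{main}
Every $6$-dimensional $\C P$-tower is diffeomorphic to a manifold in the following list, and no two manifolds in the list have isomorphic cohomology rings:
\begin{itemize}
\item $\C P^3$;
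\item $P(\gamma^k\oplus\epsilon\oplus\epsilon)\to\C P^1$ with $k=0,1$;
\item $P(\eta_{(0,\alpha)})$ with $\alpha\neq0$, and $P(\eta_{(1,\alpha)})$ with $\alpha\in\Z$;
\item $P(\zeta_{(0,0,\alpha)})$ and $P(\zeta_{(1,0,\alpha)})$ with $\alpha\ge0$, and $P(\zeta_{(1,1,\alpha)})$ with $\alpha\ge1$;
\item $P(\xi_{(0,0,\alpha)})$ with $\alpha\ge1$, $P(\xi_{(1,0,\alpha)})$ with $\alpha\ge0$, and $P(\xi_{(1,1,\alpha)})$ with $\alpha\in\Z$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{main-cor}
The class of $\C P$-towers of dimension at most $6$ is cohomologically rigid.
\end{corollary}

Theorem~\ref{main} is \cite[Theorem 1.1]{KS} with one necessary correction. The second item there allows $k=0,1,2$, and all three manifolds are said to be distinct. In fact $k=1$ and $k=2$ give diffeomorphic manifolds, by Lemma~\ref{line} below or by \cite[Section 6]{CMS}. The list is otherwise unchanged.

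The proof rests on two observations about the discriminant $\Delta=c_1^2-4c_2$ of the last bundle in the tower. In height $2$, the cohomology ring has a single quadratic relation, whose discriminant is $\Delta$. In height $3$, if $\Delta\ne0$, the classes of square zero determine the cohomology of the base, and completing a square then recovers $\Delta$.

These observations have precedents. Asok, Kebekus and Wendt \cite[Section 4]{AKW} use the discriminant to distinguish projectivized rank $2$ bundles over the projective plane. Classes of square zero, and the division into the cases $\Delta=0$ and $\Delta\neq0$, appear for Bott manifolds in \cite[Section 7]{CMS}. The class that completes the square is used in \cite[Section 3]{HSY}. The pair $(c_1\bmod 2,\Delta)$ is the pair $(w_2,p_1)$ of the associated $SO(3)$-bundle, familiar from \cite{DW}, and the diffeomorphisms in Section~\ref{sect4} are those of \cite{KS}. Our contribution is to combine these ideas into a short proof of the whole classification.

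The first observation also shortens the $8$-dimensional part of \cite{KS}. Atiyah and Rees \cite{AR} showed that a rank $2$ bundle over $\C P^3$ is determined by $c_1,c_2\in\Z$ and an invariant $\alpha\in\Z_2$, which vanishes when $c_1$ is odd. Write $N(t)$ for the projectivization of the bundle with $(c_1,c_2)=(1,t)$, when it exists, and $M_\alpha(u)$ for that of the bundle with invariant $\alpha$ and $(c_1,c_2)=(0,u)$.

\begin{theorem}\label{main2}
Let $E$ be a rank $2$ bundle over $\C P^3$.
\begin{enumerate}
\item If $c_1$ is odd, then $P(E)\cong N(t)$ with $t=c_2-(c_1^2-1)/4$. If $c_1$ is even, then $P(E)\cong M_0(u)$ or $M_1(u)$ with $u=c_2-c_1^2/4$.
\item Among the manifolds $N(t)$ and $M_\alpha(u)$, the only pairs with isomorphic cohomology rings are the pairs $M_0(u)$, $M_1(u)$.
\item If $4$ divides $u(u+1)$, then $\pi_6(M_0(u))\not\simeq\pi_6(M_1(u))$.
\end{enumerate}
\end{theorem}

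In particular, rigidity fails in dimension $8$. The corresponding results of \cite{KS} assume that $12$ divides $u(u+1)$.

Section~\ref{sect2} collects the standard facts we need. Sections~\ref{sect3} and~\ref{sect4} treat heights $2$ and $3$, which proves Theorem~\ref{main}. Section~\ref{sect5} is needed only for Theorem~\ref{main2}.

\section{Preliminaries on projective bundles}\label{sect2}

Cohomology has integer coefficients, ring isomorphisms are graded, vector bundles are complex, and $\cong$ between manifolds denotes diffeomorphism. As usual, we do not distinguish smooth from topological vector bundles over a manifold.

Let $E$ be a bundle of rank $n$ over $B$, and let $z$ be minus the first Chern class of the tautological line bundle over $P(E)$. The Borel--Hirzebruch formula \cite{BH} states that
\begin{equation}\label{BH}
H^*(P(E))=H^*(B)[z]/\langle z^n+c_1z^{n-1}+\cdots+c_n\rangle,\qquad c_i=c_i(E).
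\end{equation}
For $H_k$, the class $z$ is the generator called $y$ above.

Three operations on $E$ preserve the diffeomorphism type of $P(E)$: conjugating, pulling back along a diffeomorphism of the base, and {\it twisting}, that is, tensoring with a line bundle. When $n=2$, put
\[
w=c_1\bmod 2,\qquad \Delta=c_1^2-4c_2 .
\]
Twisting by a line bundle with first Chern class $a$ replaces $(c_1,c_2)$ by $(c_1+2a,\ c_2+ac_1+a^2)$. Hence {\it twisting fixes $\Delta$, and can replace $c_1$ by any integral lift of $w$}.

\begin{lemma}\label{line}
If $E$ has rank $n=2$ or $3$ over $\C P^1$, then $P(E)\cong P(\gamma^k\oplus\epsilon^{\oplus(n-1)})$ with $k=0$ or $1$.
\end{lemma}

\begin{proof}
A bundle over $S^2$ is determined by its rank and $c_1\in\Z$. Twisting changes $c_1$ by any multiple of $n$, and conjugating changes its sign. Every integer is congruent to $0$ or $\pm1$ modulo $n$.
\end{proof}

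\begin{lemma}\label{bundles}
Over a CW complex $B$ of dimension at most $4$, the map $(c_1,c_2)$ is a bijection from the isomorphism classes of rank $2$ bundles to $H^2(B)\times H^4(B)$.
\end{lemma}

\begin{proof}
The groups $\pi_i(BU(2))=\pi_{i-1}(U(2))$ for $i=1,2,3,4$ are $0,\Z,0,\Z$. The complex Hopf bundle over $S^2$ has $c_1=\pm1$, and the quaternionic Hopf bundle over $S^4$ has $c_2=\pm1$. So $(c_1,c_2)\colon BU(2)\to K(\Z,2)\times K(\Z,4)$ is bijective on $\pi_i$ for $i\le4$, and it is trivially onto on $\pi_5$. By Whitehead's theorem \cite[Section 7.6]{Sp}, such a map induces a bijection on homotopy classes of maps from $B$.
\end{proof}

\section{$6$-dimensional towers of height $2$}\label{sect3}

A tower of this kind is a $\C P^2$-bundle over $\C P^1$ or a $\C P^1$-bundle over $\C P^2$.

\begin{theorem}\label{height2}
Every $6$-dimensional $\C P$-tower of height $2$ is diffeomorphic to
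\[
P(\gamma^k\oplus\epsilon\oplus\epsilon)\quad(k=0,1)\qquad\text{or}\qquad P(\eta_{(s,\alpha)})\quad(s=0,1,\ \ (s,\alpha)\ne(0,0)).
\]
No two of these manifolds have isomorphic cohomology rings.
\end{theorem}

We distinguish them by the following invariant.

\begin{lemma}\label{disc}
Let $R=\Z[x,z]/\langle Q,F\rangle$, where $Q=az^2+bxz+cx^2\neq0$ and $F$ is a homogeneous polynomial of degree at least $3$ in $x,z$. Then $d(R)=b^2-4ac$ depends only on the graded ring $R$.
\end{lemma}

\begin{proof}
The span $A$ of $x$ and $z$ is the part of $R$ of lowest positive degree. The kernel of the multiplication map $\operatorname{Sym}^2A\to R$ is $\Z Q$. So $R$ determines $Q$ up to sign and a substitution in $GL_2(\Z)$, and neither changes the discriminant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{height2}]
Over $\C P^1$, apply Lemma~\ref{line}. Over $\C P^2$, twist so that $c_1=0$ or $x$ and apply Lemma~\ref{bundles}. The omitted manifold $P(\eta_{(0,0)})=\C P^2\times\C P^1$ is the case $k=0$. Thus the list is complete.

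By \eqref{BH}, the two kinds of ring are
\[
\Z[x,z]/\langle x^2,\ z^3+kxz^2\rangle\qquad\text{and}\qquad \Z[x,z]/\langle z^2+sxz+\alpha x^2,\ x^3\rangle .
\]
The first has $d=0$. The second has $d=s-4\alpha$, which is nonzero and determines $(s,\alpha)$. It remains to separate $k=0$ from $k=1$. For $k=0$, every cube $(ax+bz)^3=3ab^2xz^2$ is divisible by $3$. For $k=1$, the cube $z^3=-xz^2$ generates $H^6$.
\end{proof}

\section{$6$-dimensional towers of height $3$}\label{sect4}

By Lemma~\ref{line}, such a tower is diffeomorphic to $P(E)$ for a rank $2$ bundle $E$ over $H_0$ or $H_1$. We regard $\Delta$ as an integer by means of the generator $xy$ of $H^4(H_k)$. The rings $H^*(H_0)$ and $H^*(H_1)$ are not isomorphic, since the squares of all classes of degree $2$ are even in the first but not in the second.

\begin{theorem}\label{height3}
Every $6$-dimensional $\C P$-tower of height $3$ is diffeomorphic to $P(E)$ for a bundle $E$ in the table below. No two of these manifolds have isomorphic cohomology rings.
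\[
\begin{array}{c|c|c|c|c|c}
\text{row}&E&\text{base}&c_1&\Delta&\text{range}\\ \hline
1&\zeta_{(0,0,\alpha)}&H_0&0&-4\alpha&\alpha\ge0\\
2&\zeta_{(1,0,\alpha)}&H_0&x&-4\alpha&\alpha\ge0\\
3&\zeta_{(1,1,\alpha)}&H_0&x+y&2-4\alpha&\alpha\ge1\\ \hline
4&\xi_{(0,0,\alpha)}&H_1&0&-4\alpha&\alpha\ge1\\
5&\xi_{(1,0,\alpha)}&H_1&x&-4\alpha&\alpha\ge0\\
6&\xi_{(1,1,\alpha)}&H_1&x+y&1-4\alpha&\alpha\in\Z
\end{array}
\]
\end{theorem}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $E\to B$ and $E'\to B'$ be rank 2 bundles with $B,B'\in\{H_0,H_1\}$, and let $f\colon H^*(P(E))\to H^*(P(E'))$ be an isomorphism. If $\Delta\ne0$, then $f$ restricts to an isomorphism $H^*(B)\to H^*(B')$ taking $w$ to $w'$ and $\Delta$ to $\Delta'$. In particular, $B=B'$, $|\Delta|=|\Delta'|$, and $w=0$ if and only if $w'=0$.
\end{lemma}

\begin{proof}
By \eqref{BH}, $H^*(P(E))$ is free over $H^*(B)$ with basis $1,z$, and the class $\tau=2z+c_1$ satisfies $\tau^2=\Delta$. Let $V$ be the smallest direct summand of $H^2(P(E))$ containing all classes of square zero. We claim that, for any $E$,
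\begin{equation}\label{V}
V=H^2(B)\ \text{ if }\Delta\ne0,\qquad V=H^2(P(E))\ \text{ if }\Delta=0 .
\end{equation}
If $B=H_k$, then $x$ and $2y+kx$ have square zero, so $V\supset H^2(B)$. If $\Delta=0$, then $V$ also contains $\tau$, so it is all of $H^2(P(E))$. On the other hand, for $a\in H^2(B)$ and $m\in\Z$,
\[
(a+mz)^2=(a^2-m^2c_2)+m(2a-mc_1)z .
\]
If this vanishes with $m\neq0$, then $2a=mc_1$ and $a^2=m^2c_2$, whence $m^2\Delta=0$. This proves \eqref{V}.

Now let $\Delta\ne0$. Since $f(V)=V'$, \eqref{V} gives $\Delta'\ne0$ and $f(H^2(B))=H^2(B')$. So $f$ restricts to an isomorphism $H^*(B)\to H^*(B')$, and $f(z)=\pm z'+a$ for some $a\in H^2(B')$. Then
\[
f(\tau)=\pm\tau'+b,\qquad\text{where } b=2a+f(c_1)\mp c_1'\in H^2(B').
\]
Squaring gives $f(\Delta)=\Delta'+b^2\pm2b\tau'$. The coefficient of $z'$ is $0$ on the left and $\pm4b$ on the right, so $b=0$. Hence $f(c_1)\equiv c_1'\pmod 2$ and $f(\Delta)=\Delta'$.
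\end{proof}

\begin{proof}[Proof of Theorem~\ref{height3}]
{\bf The table is complete.}
Give $\gamma^k\oplus\epsilon$ a Hermitian metric, and let $\sigma$ be the involution of $H_k$ sending each line to its orthogonal complement. The tautological line bundle has first Chern class $-y$, and its complement has first Chern class $kx+y$. Therefore
\[
\sigma^*x=x,\qquad \sigma^*y=-y-kx,\qquad \sigma^*(xy)=-xy .
\]
Let $E$ be a rank $2$ bundle over $H_k$. If $w=y$, pull $E$ back by the interchange of the two factors when $k=0$, and by $\sigma$ when $k=1$. We may thus assume that $w$ is $0$, $x$ or $x+y$. After twisting, $E$ lies in one of the six rows, for some $\alpha\in\Z$.

In rows 1--5, $\sigma^*$ fixes $w$ and changes the sign of $\Delta$. Pulling back and twisting again if necessary, we may assume that $\Delta\le0$ in these rows. This gives the stated ranges, together with the bundle $\xi_{(0,0,0)}$. That bundle can be omitted, because
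\[
P(\xi_{(0,0,0)})=H_1\times\C P^1=P(\zeta_{(1,0,0)}).
\]
Here $\xi_{(0,0,0)}$ is trivial, and $\zeta_{(1,0,0)}$ is the pull-back of $\gamma\oplus\epsilon$ from the first factor of $H_0$.

{\bf The rings are distinct.}
Suppose that two entries have isomorphic rings and that one of them has $\Delta\ne0$. By Lemma~\ref{key}, they have the same base and the same $|\Delta|$, and $w$ vanishes for both or for neither. Over a given base, $w=0$ singles out one row, and divisibility of $\Delta$ by $4$ separates the other two. Within each row, $|\Delta|$ determines $\alpha$ in the stated range; in row 6 this is because $\Delta\equiv1\pmod4$. So the two entries coincide.

The entries with $\Delta=0$ are $\zeta_{(0,0,0)}$, $\zeta_{(1,0,0)}$ and $\xi_{(1,0,0)}$. Their rings are
\[
\Z[x,y,z]/\langle x^2,\ y^2+kxy,\ z^2+sxz\rangle\qquad\text{with }(k,s)=(0,0),\ (0,1),\ (1,1).
\]
Squaring is a linear map $H^2\otimes\Z_2\to H^4\otimes\Z_2$ whose image is spanned by $kxy$ and $sxz$. Its rank is therefore $0$, $1$ and $2$, respectively.
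\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{main-cor}]
By \eqref{BH}, the height of a tower is the rank of $H^2$. In dimension $6$ it is $1$, $2$ or $3$, and height $1$ gives only $\C P^3$. So Theorems~\ref{height2} and~\ref{height3} prove Theorem~\ref{main}. The ring also determines the dimension. The towers of smaller positive dimension are $\C P^1$, $\C P^2$, $H_0$ and $H_1$, and their rings are pairwise non-isomorphic. The corollary follows.
\end{proof}

\section{Failure of rigidity in dimension $8$}\label{sect5}

In this section we prove Theorem~\ref{main2}. The use of $\pi_6$ and of a pinch map follows \cite{KS}. We replace the step there that extends a bundle over $\C P^4$ by an explicit construction.

Let $p\colon S^7\to\C P^3$ and $q\colon\C P^3\to\HH P^1=S^4$ be the standard projections, so that $\nu=qp$ is the Hopf map. Let $h_n$ denote the generator of $\pi_{n+1}(S^n)\simeq\Z_2$ for $n\geq3$. We use two classical facts.
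\begin{itemize}
\item[(a)] $\pi_6(S^3)\simeq\Z_{12}$, and $h_3h_4h_5$ is its element of order $2$ \cite{To}.
\item[(b)] For $a\in\pi_4(X)$ and $n\in\Z$, one has $(na)\circ\nu=n(a\circ\nu)\pm\binom n2[a,a]$, where the bracket is the Whitehead product \cite[Chapter XI, Section 8]{Wh}.
\end{itemize}

\begin{lemma}\label{pi6}
If $E$ is classified by $\mu\colon\C P^3\to BSU(2)$, then $\pi_6(P(E))$ is the quotient of $\pi_7(BSU(2))\simeq\Z_{12}$ by the subgroup generated by $[\mu p]$.
\end{lemma}

\begin{proof}
The bundle $P(E)$ is the pull-back of $S^2\to\C P^\infty\to BSU(2)$, whose boundary map $\pi_7(BSU(2))\to\pi_6(S^2)$ is an isomorphism. Since $\pi_6(\C P^3)=0$ and $p$ generates $\pi_7(\C P^3)$, the claim follows from the homotopy sequence of $P(E)\to\C P^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For (1), twist so that $c_1=1$ or $0$. Then $\Delta$ is $1-4t$ or $-4u$, and the Atiyah--Rees theorem applies. For (2), the ring of $P(E)$ is $\Z[x,z]/\langle z^2+c_1xz+c_2x^2,\ x^4\rangle$. It does not involve $\alpha$, and it determines $\Delta$ by Lemma~\ref{disc}.

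For (3), let $\iota\colon S^4=\HH P^1\to\HH P^\infty=BSU(2)$ be the inclusion. The map $\iota q$ classifies $\gamma\oplus\bar\gamma$, which has $c_2=-x^2$. Let $g\colon S^4\to BSU(2)$ represent $-u\iota$. Then $\mu=gq$ classifies a bundle with $(c_1,c_2)=(0,u)$. Since $\nu$ attaches the $8$-cell of $\HH P^\infty$, we have $\iota\circ\nu=0$, and (b) gives
\[
\chi:=[\mu p]=\pm\frac{u(u+1)}{2}\,[\iota,\iota].
\]
By hypothesis, $\chi$ is an even element of $\Z_{12}$.

Let $\kappa\colon S^6\to BSU(2)$ be adjoint to $h_3h_4$. By (a), $\kappa h_6$ is the element $6\in\Z_{12}$. Pinching off a sphere from the top cell of $\C P^3$, define
\[
\mu'\colon\ \C P^3\longrightarrow\C P^3\vee S^6\xrightarrow{\ q\vee\mathrm{id}\ }S^4\vee S^6\xrightarrow{\ (g,\kappa)\ }BSU(2).
\]
This map agrees with $\mu$ on $\C P^2$, so it gives the same Chern classes. The composite of $p$ with the first two arrows is the element $(\nu,h_6)$ of $\pi_7(S^4\vee S^6)=\pi_7(S^4)\oplus\pi_7(S^6)$. Indeed, its second component is the attaching map of the $8$-cell of $\C P^4/\C P^2$, which is essential because $Sq^2x^3=x^4$. Hence $[\mu'p]=\chi+6$.

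Exactly one of the even elements $\chi$ and $\chi+6$ is divisible by $4$. By Lemma~\ref{pi6}, exactly one of the two projectivizations has a sixth homotopy group of order divisible by $4$. In particular the two bundles are not isomorphic. By the Atiyah--Rees theorem, their projectivizations are $M_0(u)$ and $M_1(u)$ in some order.
\end{proof}

\end{document}
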